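\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\pos}{\mathit{pos}}
\newcommand{\last}{\mathit{last}}
\newcommand{\first}{\mathit{first}}
\newcommand{\Top}{\mathit{top}}
\newcommand{\End}{\mathit{end}}
\newcommand{\Lft}{\mathit{Left}}
\newcommand{\Rgt}{\mathit{Right}}

\title{Detecting All Race Conditions with One Semaphore\\ in Optimal Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study race conditions in the trace of a parallel program in which $p$ processors perform $n$ operations on one semaphore. Klein, Lu, and Netzer gave an $O(np\log n)$-time algorithm that tabulates the races between all pairs of operations. We give an $O(np)$-time algorithm, which is linear in the size of the table.

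We then show that the table can be avoided. After $O(n+np/\log n)$ preprocessing time, any pair can be tested in $O(1)$ time. After $O(n)$ preprocessing time, any pair can be tested in $O(\sqrt n)$ time. Linear preprocessing and constant query time cannot be had together: we prove unconditionally that a deterministic data structure with query time $t$ needs $np^{1/t}/\log^{O(1)}n$ words, for $2\le p\le n/4$. Finally, under the Orthogonal Vectors hypothesis, the bound $O(np)$ has no polynomial improvement even for deciding whether two given sets of operations have a race between them.
\end{abstract}

\section{Introduction}

A shared-memory parallel program may work in one run and fail in the next, because its synchronization leaves the order of some operations open. A debugger that has recorded one run should therefore tell which operations could have occurred in the opposite order. We consider programs that synchronize through a counting semaphore with initial value zero. A $V$-operation adds one to the semaphore. A $P$-operation subtracts one, and is possible only when the semaphore is positive.

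We use the model of Klein, Lu, and Netzer~\cite{KLN}. A trace is a graph $G$ with $n$ nodes that form disjoint nonempty chains $C_1,\ldots,C_p$, one for each processor. Every node is a $P$ or a $V$. A \emph{subschedule} is an interleaving of prefixes of the chains, and it is a \emph{schedule} if it contains every node. It is \emph{valid} if the semaphore never becomes negative. We write $v\to w$ if some valid subschedule contains both nodes, with $v$ first. There is a \emph{race} between $v$ and $w$ if $v\to w$ and $w\to v$.

With many semaphores, deciding $v\to w$ is NP-complete~\cite{NM}, and two semaphores are enough for this~\cite{KLN}. For one semaphore, Lu, Klein, and Netzer~\cite{LKN} detected a restricted class of races in $O(n^{1.5}p)$ time. The general case was treated in~\cite{KLN}, with $O(n)$ time for a single pair and $O(np\log n)$ time for a table of size $\Theta(np)$ covering all pairs. We know of no later improvement. More recent work on the complexity of race detection, such as~\cite{KMP,MPV}, deals with locks and with the values read from memory.

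We give two algorithms for one semaphore. The first builds the table in the optimal time $O(np)$. The second builds a data structure instead. For any integer $t\ge1$, it takes
\[
 O\Bigl(n+\frac{np}{t+\log n}\Bigr)\mbox{ time}\qquad\mbox{and}\qquad
 O\Bigl(n+\frac{np}{t(t+\log n)}\Bigr)\mbox{ space},
\]
after which $v\to w$ can be decided in $O(t)$ time for any $v$ and $w$. Thus constant query time is available in $O(n+np/\log n)$ time, which is less than the size of the table when $p$ is unbounded. If $t^2$ exceeds the length of every chain, then the preprocessing takes only $O(n)$ time. So, within the time that~\cite{KLN} spends on one pair, we can prepare to answer every pair in $O(\sqrt n)$ time.

The ideal result would be $O(n)$ preprocessing time with $O(1)$ query time. We prove that it is impossible. For $2\le p\le n/4$, a deterministic data structure that reads $t$ words per query must occupy $np^{1/t}/\log^{O(1)}n$ words. Hence constant query time in near-linear space is achievable exactly when $p$ is polylogarithmic. For constant $t\ge2$, we do not determine the best exponent of $p$ in the space bound; it lies between $1/t$ and $1$. We also show that $O(np)$ is nearly optimal for a race-detection problem with a one-bit answer, unless the Orthogonal Vectors hypothesis fails.

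Both algorithms rest on one recurrence. We compute in $O(n)$ total time a number for each position of each chain, called its \emph{slack}, that accounts for all the other chains. How far chain $C_i$ can get while chain $C_j$ stands at a given position then follows in constant time from the answer for the previous position. The slack comes from greedily executing profitable stretches of the chains, an idea that goes back to the humps of Abdel-Wahab and Kameda~\cite{AK} and is central to~\cite{KLN}. The two-chain problem that remains is a reachability problem in the free space of two separated one-dimensional curves. Such problems were studied for the Fr\'echet distance by Bringmann and K\"unnemann~\cite{BK} and van der Horst et al.~\cite{HKOS}, also by greedy methods. Our checkpoints resemble the signatures of Driemel, Krivo\v{s}ija, and Sohler~\cite{DKS}. The space lower bound applies the richness method~\cite{MNSW} to many queries at once, following P\u{a}tra\c{s}cu and Thorup~\cite{PT}; see also~\cite{Pat}.

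Section~\ref{sec:prelim} sets up the notation and tools. Section~\ref{sec:all} constructs the table. Section~\ref{sec:query} constructs the data structure. Section~\ref{sec:lower} proves the lower bounds.

\section{Preliminaries}\label{sec:prelim}

All algorithms are deterministic and run on a RAM with words of $\Theta(\log n)$ bits. Space is measured in words. A node is specified by its chain and its index in that chain. The algorithms do not assume that $G$ has a valid schedule.

\subsection{Positions and States}

Let $C_k$ have $n_k$ nodes. Its \emph{positions} are $0,1,\ldots,n_k$, where position $x$ means that the first $x$ nodes have been executed. Let $f_k(x)$ be the number of $V$'s minus the number of $P$'s among these nodes, and put
\[
 \mu_k(x)=\max_{x'\le x}f_k(x'),\qquad d_k(x)=\mu_k(x)-f_k(x).
\]
We call $d_k(x)$ the \emph{depth} of $x$. It is nonnegative, it is zero at $x=0$, and it changes by at most one per step.

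A \emph{state} is a vector $z=(z_1,\ldots,z_p)$ of positions. Its \emph{value} is the value of the semaphore, namely $\sum_k\mu_k(z_k)-\sum_k d_k(z_k)$. A state is \emph{reachable} if a valid subschedule leads to it. A position $y$ of $C_j$ is \emph{reachable} if $z_j=y$ in some reachable state. For such a $y$ and for $i\ne j$, define
\[
 X_{ij}(y)=\max\{z_i: z\mbox{ is reachable and }z_j=y\}.
\]
If $w$ is the $b$-th node of its chain, let $\pos(w)=b-1$ when $w$ is a $V$, and $\pos(w)=b$ when $w$ is a $P$.

\begin{lemma}\label{lem:translate}
Let $v$ be the $a$-th node of $C_i$ and $w$ the $b$-th node of $C_j$. If $i\ne j$, then $v\to w$ if and only if $\pos(w)$ is reachable and $a\le X_{ij}(\pos(w))$. If $i=j$, then $v\to w$ if and only if $a<b$ and position $b$ is reachable.
\end{lemma}
\begin{proof}
The case $i=j$ is immediate, so let $i\ne j$. Given a valid subschedule in which $v$ precedes $w$, stop it just before $w$ if $w$ is a $V$, and just after $w$ otherwise. This gives a reachable state with $z_i\ge a$ and $z_j=\pos(w)$. Conversely, take a valid subschedule leading to such a state. If $w$ is a $V$, append it. If $w$ is a $P$, then it is the last executed node of $C_j$, and we move it to the end. Postponing a $P$ preserves validity.
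\end{proof}

\subsection{Searching in Arrays}

A rooted forest can be preprocessed in linear time so that the ancestor of a given node at a given distance, if there is one, is found in constant time~\cite{BF,BV}. We use the following standard consequence.

\begin{lemma}[See~\cite{BV}]\label{lem:search}
Let $A$ be an integer array with $A[x+1]\ge A[x]-1$ for all $x$. After linear preprocessing time, given $x$ and an integer $\tau$, one can find in $O(1)$ time the first $x'\ge x$ with $A[x']\le\tau$, or report that none exists.
\end{lemma}
\begin{proof}
Let the parent of $x$ be the first later index with a smaller entry. That entry is $A[x]-1$, and one pass with a stack finds all parents. The answer is the ancestor of $x$ at distance $\max\{0,A[x]-\tau\}$.
\end{proof}

If consecutive entries differ by at most one, then we can also reverse or negate the array. Thus we can search $f_k$ and $d_k$ in either direction for an entry above or below a threshold.

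\subsection{Runs}

Fix a chain $C_i$, write $d=d_i$, and set $d(n_i+1)=\infty$. For an integer $\lambda\ge0$, a \emph{$\lambda$-run} is a maximal interval of positions of depth at most $\lambda$. Let $T_\lambda(x)$ be the right end of the last $\lambda$-run that starts at or before $x$. It exists because $d(0)=0$. To compute it, we search left from $x$ for depth at most $\lambda$, and from there search right for depth greater than $\lambda$. This takes $O(1)$ time. The following properties are immediate from the definition.

\paragraph{Run properties:}
\begin{enumerate}
\item[(R1)] $T_\lambda$ is nondecreasing. If $x^*=T_\lambda(x)$, then $d(x^*)\le\lambda<d(x^*+1)$ and $T_\lambda(x^*)=x^*$.
\item[(R2)] If $d(s)\le\lambda$ and $x\ge s$, then $T_\lambda(x)\ge s$.
\item[(R3)] If $d(s+1)>\lambda$ and $x\le s$, then $T_\lambda(x)\le s$.
\end{enumerate}

\begin{lemma}\label{lem:skip}
Let $x$ be the right end of a $\lambda_0$-run. If $\lambda_1,\ldots,\lambda_r$ all lie weakly between $\lambda_0$ and $\lambda_r$, then $T_{\lambda_r}\cdots T_{\lambda_1}(x)=T_{\lambda_r}(x)$.
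\end{lemma}
\begin{proof}
Let $x^*=T_{\lambda_r}(x)$. If $\lambda_0\le\lambda_r$, then $x\le x^*$, and by (R1)--(R3) every $T_{\lambda_k}$ maps $[x,x^*]$ into itself. If $\lambda_0\ge\lambda_r$, then $x^*\le x$, and likewise every $T_{\lambda_k}$ maps $[x^*,x]$ into itself. The last map $T_{\lambda_r}$ sends both ends of the interval, and hence the whole interval, to $x^*$.
\end{proof}

\section{Algorithm for All Pairs}\label{sec:all}

For a node $w$ outside $C_i$, let $\last_i(w)$ be the index of the last node $v$ of $C_i$ with $v\to w$, or $0$ if there is none. By Lemma~\ref{lem:translate}, the $a$-th node $v$ of $C_i$ satisfies $v\to w$ if and only if $a\le\last_i(w)$. Our table consists of these $n(p-1)$ numbers.

The table in~\cite[Section~4]{KLN} lists instead the first node $\first_j(v)$ of $C_j$ that $v$ can precede, and the test given there treats the nodes that $v$ can precede as a suffix of $C_j$. Since a subschedule may end in deadlock, they need not form a suffix. For example, let $C_1$ be a single $P$-operation $v$ and let $C_2=VVPPV$. This graph has a valid schedule, but $v$ can precede only the second and third nodes of $C_2$. For this reason we use $\last$. We obtain $\first$ within the same time.

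\subsection{Basic Idea}

Suppose we allow chain $C_k$ to sink to depth $M\ge0$ but no further. Let $\End_k(M)$ be the largest $x$ such that $d_k\le M$ on $[0,x]$. The most that the chain can contribute to the semaphore is $g_k(M)=\mu_k(\End_k(M))$. Let $\Top_k(M)$ be the first position at which $f_k=g_k(M)$. All three functions are nondecreasing in $M$. Position $\Top_k(M)$ has depth zero, and
\begin{equation}\label{eq:flat}
 f_k(x)=g_k(M)-d_k(x)\qquad\mbox{for }\Top_k(M)\le x\le\End_k(M).
\end{equation}

If $C_j$ contributes $r$ units, then the other chains can use these units to produce more, and so on. To describe where this process stops, for $0\le r\le\mu_j(n_j)$ let $M_j(r)$ be the least integer $M\ge0$ such that
\begin{equation}\label{eq:fix}
 r+\sum_{k\ne j}g_k(M)\le M.
\end{equation}
We have $M_j(r)\le n$, and $M_j$ is nondecreasing. Moreover, \eqref{eq:fix} holds with equality at $M=M_j(r)$. Otherwise its left side, which is nonnegative, would be a smaller solution. Define the \emph{slack} of position $y$ of $C_j$ by
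\[
 \theta_j(y)=M_j(\mu_j(y))-d_j(y).
\]

An \emph{epoch} of $C_j$ is a maximal interval of positions on which $\mu_j$ is constant. Its \emph{budget} is the common value $M$ of $M_j(\mu_j(y))$. Within an epoch, $\theta_j-f_j$ is constant. The slack is $M$ at the first position of the epoch, and it is at most $M$ in this epoch and all earlier ones.

We will show that $C_i$ and $C_j$ behave as if they were alone and had to obey the single constraint $d_i(z_i)\le\theta_j(z_j)$.

\subsection{The Algorithm}

The algorithm appears in Figure~\ref{fig:all}. The maps $T_\lambda$ in Step~5 are those of $C_i$.

\begin{figure}[ht]
\begin{center}
\fbox{\begin{minipage}{5.5in}
\begin{tabbing}
\quad\=\quad\=\quad\=\kill
Procedure \textsc{AllPairs}\\
1\> Compute $\theta_j(y)$ for every position $y$ of every chain $C_j$;\\
2\> For every ordered pair $i\ne j$ do\\
3\>\> $Y(-1):=0$;\\
4\>\> For $y:=0,1,\ldots$, as long as $y\le n_j$ and $\theta_j(y)\ge0$, do\\
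5\>\>\> $Y(y):=T_{\theta_j(y)}(Y(y-1))$;\\
6\>\> For every node $w$ of $C_j$ do\\
7\>\>\> $\last_i(w):=Y(\pos(w))$ if this was computed, and $0$ otherwise;
\end{tabbing}
\end{minipage}}
\end{center}
\caption{Computing the table.}\label{fig:all}
\end{figure}

\subsection{Correctness}

\begin{lemma}\label{lem:upper}
Every reachable state $z$ satisfies $\sum_{k\ne j}d_k(z_k)\le\theta_j(z_j)$ for every $j$.
\end{lemma}
\begin{proof}
Let $M=M_j(\mu_j(z_j))$, and follow a valid subschedule leading to $z$. As long as no chain $C_k$ with $k\ne j$ has passed $\End_k(M)$, the sum of all the $\mu_k$ is at most $M$ by~\eqref{eq:fix}. The first step that passes such a position would raise a depth to $M+1$. It would be a $P$ and change no $\mu_k$, so it would make the value negative. Hence there is no such step, and $\sum_k\mu_k(z_k)\le M$. Since the value of $z$ is nonnegative, $\sum_kd_k(z_k)\le M$.
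\end{proof}

Fix $j$. Let $Z(y,M)$ be the state with $z_j=y$ and $z_k=\Top_k(M)$ for all $k\ne j$. For $M=M_j(\mu_j(y))$, its value is $\theta_j(y)$, by the equality in~\eqref{eq:fix}.

\begin{lemma}\label{lem:reach}
Position $y$ of $C_j$ is reachable if and only if $\theta_j\ge0$ on $[0,y]$. In that case the state $Z(y,M_j(\mu_j(y)))$ is reachable.
\end{lemma}
\begin{proof}
Necessity follows from Lemma~\ref{lem:upper}. For the rest, we first make a claim: if $d_j(y)=0$, $M<M_j(\mu_j(y))$, and $Z(y,M)$ is reachable, then so is $Z(y,M+1)$. Indeed, $M$ violates~\eqref{eq:fix} for $r=\mu_j(y)=f_j(y)$, so the value of $Z(y,M)$ is at least $M+1$. Advance the chains $C_k$ with $k\ne j$, one at a time, from $\Top_k(M)$ to $\Top_k(M+1)$. On this stretch $f_k\ge g_k(M)-(M+1)$, and at its end $f_k\ge g_k(M)$. So the value stays nonnegative, and it is again at least $M+1$ when the next chain starts. This proves the claim.

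Now use induction on $y$. The state $Z(0,0)$ is reached by $V$'s alone, and repeated use of the claim gives $Z(0,M_j(0))$. For $y>0$, start from the state given for $y-1$ and execute the $y$-th node of $C_j$. If $\mu_j(y)=\mu_j(y-1)$, we arrive at the required state, whose value is $\theta_j(y)\ge0$. Otherwise the node is a $V$ and $d_j(y)=0$, and repeated use of the claim raises $M$ to $M_j(\mu_j(y))$.
\end{proof}

\begin{lemma}\label{lem:rec}
The numbers computed in Step~5 satisfy $Y(y)=X_{ij}(y)$. If $y_0$ is reachable and is the first position of an epoch with budget $M$, then $X_{ij}(y_0)=T_M(0)$.
\end{lemma}
\begin{proof}
Write $\theta=\theta_j$. No slack before $y_0$ exceeds $M$, so $Y(y_0-1)\le\End_i(M)$ by (R3). Since $[0,\End_i(M)]$ is an $M$-run, $Y(y_0)=\End_i(M)=T_M(0)$. It remains to prove $Y=X_{ij}$.

We show $X_{ij}(y)\le Y(y)$ by induction on $y$. Take a valid subschedule leading to a state $z$ with $z_j=y$. Let $x$ be the position of $C_i$ when $C_j$ arrives at $y$, with $x=0$ if $y=0$. Then $x\le Y(y-1)$. Lemma~\ref{lem:upper}, applied to the states from that moment on, gives $d_i\le\theta(y)$ on $[x,z_i]$. Hence $z_i\le T_{\theta(y)}(x)\le Y(y)$.

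For the reverse inequality, consider one epoch, with first position $y_0$ and budget $M$. Start from the reachable state $Z(y_0,M)$, and from now on move only $C_i$ and $C_j$. Let $I=[\Top_i(M),\End_i(M)]$. By~\eqref{eq:flat}, when $C_i$ is at $x\in I$ and $C_j$ is at a position $y$ of the epoch, the value is $\theta(y)-d_i(x)$. We show by induction on the reachable positions $y$ of the epoch that $Y(y)\in I$ and that some valid continuation ends at $(Y(y),y)$.

For $y=y_0$, advance $C_i$ to $\End_i(M)$. For $y>y_0$, take the continuation ending at $(x,y-1)$, where $x=Y(y-1)$. Let $x'$ be the last position at or before $x$ with $d_i(x')\le\theta(y)$. Then $x'\ge\Top_i(M)$. Delete from the continuation the nodes that take $C_i$ beyond $x'$. Every position in $(x',x]$ is deeper than $x'$, so the continuation remains valid. Next execute the $y$-th node of $C_j$, which leaves the value $\theta(y)-d_i(x')\ge0$. Finally, advance $C_i$ to the right end of the $\theta(y)$-run containing $x'$. That position is $Y(y)$, and it lies in $I$ because $\theta(y)\le M$.
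\end{proof}

Lemmas~\ref{lem:translate}, \ref{lem:reach}, and~\ref{lem:rec} prove that \textsc{AllPairs} is correct.

\subsection{Implementation}

\begin{lemma}\label{lem:slack}
The slacks of all positions of all chains can be computed in $O(n)$ total time.
\end{lemma}
\begin{proof}
One scan of $C_k$ gives $g_k(0),\ldots,g_k(n_k)$, and $g_k(M)=\mu_k(n_k)$ for $M\ge n_k$. By accumulating the differences $g_k(M)-g_k(M-1)$, we obtain in $O(n)$ time the array
\[
 \Phi(M)=\sum_{k=1}^p g_k(M)-M\qquad(0\le M\le n).
\]
Since $\Phi(M+1)\ge\Phi(M)-1$, we can preprocess $\Phi$ by Lemma~\ref{lem:search}. Now $M_j(r)$ is the least $M$ with $\Phi(M)\le g_j(M)-r$. For each $j$, go through $r=0,1,\ldots,\mu_j(n_j)$ with a pointer $M$ that starts at zero and never decreases. While $M<n_j$ and the inequality fails, increase $M$ by one. Once $M\ge n_j$, the right side no longer depends on $M$, so a single search in $\Phi$ finds each remaining $M_j(r)$. The time for $C_j$ is $O(n_j)$.
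\end{proof}

Steps~3--7 take $O(n_j)$ time for the pair $(i,j)$. For the $a$-th node $v$ of $C_i$, the node $\first_j(v)$ is the first $w$ in $C_j$ with $\last_i(w)\ge a$. A single scan of $C_j$ with a running maximum finds it for all $a$ in $O(n_i+n_j)$ time. Summing over all pairs of chains gives our first theorem.

\begin{theorem}\label{thm:all}
Let $G$ consist of $p$ chains with $n$ operations on one semaphore. All the values $\last_i(w)$ and $\first_j(v)$ can be computed in $O(np)$ time, using $O(n)$ space apart from the output. The relation $v\to w$ can then be decided in $O(1)$ time for any two nodes.
\end{theorem}

\section{Algorithm for Individual Queries}\label{sec:query}

\subsection{Basic Idea}

Fix an integer $t\ge1$, and let $\Delta=\max\{t,\lfloor\frac14\log_2n\rfloor\}$. By Lemmas~\ref{lem:translate} and~\ref{lem:slack}, after $O(n)$ preprocessing time we need only answer questions of the form ``is $X_{ij}(y)\ge a$?'' for reachable $y$. We write $X=X_{ij}$ and $\theta=\theta_j$.

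Lemmas~\ref{lem:skip} and~\ref{lem:rec} let us jump along $C_j$:
\begin{equation}\label{eq:jump}
 X(y)=T_{\theta(y)}(X(y'))\quad\mbox{if $y'\le y$ and all slacks on $[y',y]$ lie between $\theta(y')$ and $\theta(y)$.}
\end{equation}
So during preprocessing we can ignore all oscillations of the slack that are smaller than $\Delta$. This leaves $O(n/\Delta)$ turning points, which we call checkpoints. A query must still account for the small oscillations since the last checkpoint. They reduce to at most $\Delta$ jumps, and these jumps may move $X$ a long way. Nevertheless, we will show that $O(1)$ jumps and $O(\Delta)$ bits of local information decide on which side of $a$ it ends.

\subsection{The Algorithm}

We run procedure \textsc{Checkpoints} of Figure~\ref{fig:query} on the reachable part of every epoch. It does not depend on $i$. It selects checkpoints $c_0,c_1,\ldots$ in the epoch, and records an index $\kappa(y)$ and a position $m(y)$ for each position $y$. Whenever $k$ is a positive multiple of $t$, we store $X_{ij}(c_k)$ for all $i\ne j$.

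The \emph{spiral} of $y$ is defined as follows. Let $y_1=m(y)$. As long as $y_s<y$, let $y_{s+1}$ be the last position in $[y_s,y]$ whose slack is farthest from $\theta(y_s)$. The process ends with some $y_\ell=y$. The spiral is the sequence $\lambda_1,\ldots,\lambda_\ell$, where $\lambda_s=\theta(y_s)$. Function \textsc{Query} uses it in its last step.

\begin{figure}[ht]
\begin{center}
\fbox{\begin{minipage}{5.5in}
\begin{tabbing}
\quad\=\quad\=\quad\=\kill
Procedure \textsc{Checkpoints} (for an epoch with first position $y_0$)\\
1\> $k:=0$; $c_0:=y_0$; $m:=y_0$; $\sigma:=-1$;\\
2\> For each reachable position $y$ of the epoch, in order, do\\
3\>\> If $\sigma\theta(y)\ge\sigma\theta(m)$ then $m:=y$;\\
4\>\> else if $|\theta(y)-\theta(m)|=\Delta$ then\\
5\>\>\> $k:=k+1$; $c_k:=m$; $m:=y$; $\sigma:=-\sigma$;\\
6\>\> $\kappa(y):=k$; $m(y):=m$;\\[1.5ex]
Function \textsc{Query}$(i,j,y,a)$ (the checkpoints are those of the epoch of $y$)\\
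1\> $k:=t\lfloor\kappa(y)/t\rfloor$;\\
2\> If $k=0$ then $x:=T_{\theta(c_0)}(0)$ else $x:=$ the stored value $X_{ij}(c_k)$;\\
3\> For $k':=k+1$ to $\kappa(y)$ do $x:=T_{\theta(c_{k'})}(x)$;\\
4\> Return whether $T_{\lambda_\ell}\cdots T_{\lambda_1}(x)\ge a$, where $\lambda_1,\ldots,\lambda_\ell$ is the spiral of $y$;
\end{tabbing}
\end{minipage}}
\end{center}
\caption{Choosing the checkpoints, and deciding whether $X_{ij}(y)\ge a$.}\label{fig:query}
\end{figure}

\subsection{Correctness}

\begin{lemma}\label{lem:check}
After the iteration of \textsc{Checkpoints} for $y$, we have $c_k\le m\le y$, and
\begin{enumerate}
\item $\sigma\theta(c_k)\le\sigma\theta(y')\le\sigma\theta(m)$ for all $y'\in[c_k,y]$;
\item $0<\sigma\theta(m)-\sigma\theta(y')<\Delta$ for all $y'\in(m,y]$.
\end{enumerate}
Moreover, Step~5 is executed at most $n_j/\Delta$ times over all epochs of $C_j$.
\end{lemma}
\begin{proof}
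We use induction on $y$. Within an epoch the slack changes by one per step, so its distance from $\theta(m)$ cannot exceed $\Delta$ without first being equal to $\Delta$. This gives the second statement. Suppose Step~5 is executed at $y$. Then the slacks between the old $m$ and $y$ lie between their two end values, so the first statement holds for the new $c_k$, $m$, and $\sigma$. Suppose it is not executed. The right inequality of the first statement is maintained by Step~3. For $k=0$, the left inequality holds because $\theta(c_0)$ is the largest slack in the epoch. For $k\ge1$, it follows from the second statement and $\sigma\theta(m)-\sigma\theta(c_k)\ge\Delta$.

When Step~5 is executed, $y$ is at least $\Delta$ positions beyond the old $m$. The old $m$ is at or after the position of the previous execution in this epoch, or $y_0$ if there was none. This gives the count.
\end{proof}

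By the first statement, \eqref{eq:jump} applies from each checkpoint to the next, and from $c_{\kappa(y)}$ to $m(y)$. By the second, $\theta(y_1)$ is the unique minimum or the unique maximum of $\theta$ on $[y_1,y]$. By induction, each $\theta(y_s)$ is the unique minimum or maximum on $[y_s,y]$, and the two kinds alternate. Hence \eqref{eq:jump} also applies from $y_s$ to $y_{s+1}$. Together with Lemma~\ref{lem:rec}, this proves that \textsc{Query} is correct.

Call a term of the spiral \emph{low} if it is smaller than all later terms, and \emph{high} if it is larger than all later terms. We have just seen that low and high terms alternate. The terms are distinct and differ by less than $\Delta$, so $\ell\le\Delta$.

The next lemma allows us to perform the last step of \textsc{Query} without applying all $\ell$ maps. For $l<h$, let $\Rgt(l,h)$ be the statement that a scan of positions $a,a+1,\ldots,n_i$ meets a depth at most $l$, and does so before meeting any depth greater than $h$. Define $\Lft(l,h)$ in the same way for the scan $a,a-1,\ldots,0$.

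\begin{lemma}\label{lem:local}
Let $\lambda_1,\ldots,\lambda_\ell$, with $\ell\ge2$, be alternately low and high, starting with a low term. Let $x_0$ be a position of $C_i$, and let $x_s=T_{\lambda_s}(x_{s-1})$.
\begin{enumerate}
\item If $x_1\ge a$, then $x_\ell\ge a$. If $x_2<a$, then $x_\ell<a$.
\item If $x_1<a\le x_2$, then whether $x_\ell\ge a$ is determined by the sequence $\lambda_1,\ldots,\lambda_\ell$ and the truth values of $\Lft(l,h)$ and $\Rgt(l,h)$ for $\lambda_1\le l<h\le\lambda_2$.
\end{enumerate}
\end{lemma}
\begin{proof}
By (R1)--(R3), we have $x_\ell\ge x_s$ for odd $s$, and $x_\ell\le x_s$ for even $s$. This proves the first statement.

Call $s$ \emph{open} if $s$ is odd and $x_s<a$, or $s$ is even and $x_s\ge a$. If every index is open, then $x_\ell\ge a$ exactly when $\ell$ is even. Otherwise, $x_\ell\ge a$ exactly when the first index that is not open is odd. In the second statement, the indices $1$ and $2$ are open. So it suffices to decide whether $s+1$ is open, given that $1,\ldots,s$ are open and $2\le s<\ell$.

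\emph{Case 1: $s$ is even.} Here $x_{s-1}<a\le x_s$ and $d_i(x_{s-1})\le\lambda_{s-1}<\lambda_s$. Thus $x_{s-1}$ and $a$ lie in the $\lambda_s$-run that ends at $x_s$. If $[a,x_s]$ contains a position of depth at most $\lambda_{s+1}$, then $x_{s+1}\ge a$ by (R2). If it does not, then $x_{s+1}<a$, because $x_{s+1}\le x_s$ and $d_i(x_{s+1})\le\lambda_{s+1}$. Hence $s+1$ is open if and only if $\Rgt(\lambda_{s+1},\lambda_s)$ is false.

\emph{Case 2: $s$ is odd.} Here $x_s<a\le x_{s-1}$. By (R2), no position in $(x_s,x_{s-1}]$ has depth at most $\lambda_s$. Thus $x_s$ is the last position at or before $a$ with depth at most $\lambda_s$. Since $x_{s+1}$ is the right end of the $\lambda_{s+1}$-run containing $x_s$, we have $x_{s+1}\ge a$ if and only if $d_i\le\lambda_{s+1}$ on $[x_s,a]$. Hence $s+1$ is open if and only if $\Lft(\lambda_s,\lambda_{s+1})$ is true.
\end{proof}

\subsection{Implementation}

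\paragraph{Stored Values}
Running \textsc{Checkpoints} on all epochs takes $O(n)$ time. For each epoch that has a checkpoint $c_t$, and for each $i\ne j$, we compute $X_{ij}(c_0),X_{ij}(c_1),\ldots$ by Lemma~\ref{lem:rec} and~\eqref{eq:jump}, and keep every $t$-th value. By Lemma~\ref{lem:check}, this takes $O(np/\Delta)$ time, and $O(np/(t\Delta))$ values are kept. If $t^2>\max_jn_j$, then no epoch has a checkpoint $c_t$, and nothing is computed. Steps~1--3 of \textsc{Query} take $O(t)$ time. It remains to implement Step~4.

\paragraph{Profiles}
Let $A$ be an integer array whose consecutive entries differ by at most one. Scan $A$ leftward from index $x$. After the initial entry $A[x]$, write $+$ for each entry larger than all those seen so far, and $-$ for each entry smaller than all those seen so far. The resulting string is the \emph{left profile} of $A$ at $x$. Its $k$-th $+$ stands for the value $A[x]+k$, and its $k$-th $-$ for $A[x]-k$. The \emph{right profile} is defined symmetrically. Each successive letter can be generated in $O(1)$ time, by searching for the next larger value and the next smaller value and taking the nearer one.

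The spiral of $y$ can be read from the left profile of $f_j$ at $y$, since $\theta-f_j$ is constant on the epoch. Take the prefix that ends with the letter standing for $f_j(m(y))$, or the empty prefix if $m(y)=y$. By Lemma~\ref{lem:check}, that letter is written at position $m(y)$, and the prefix has fewer than $\Delta$ letters. If $y_{s+1}<y$, then the letter written at $y_{s+1}$ is the last letter of the opposite sign before the one written at $y_s$. If $y_{s+1}=y$, there is no such letter. Hence the maximal blocks of equal letters in the prefix end at the positions $y_{\ell-1},\ldots,y_1$. So the spiral, with $\theta(y)$ subtracted from each term, is determined by $\theta(m(y))-\theta(y)$ and the first $\Delta$ letters of the profile.

If $\Delta=t$, we generate the spiral in this way and apply its maps one by one, in $O(t)$ time.

\paragraph{Table Lookup}
Otherwise $\Delta=\lfloor\frac14\log_2n\rfloor$, and we perform Step~4 in $O(1)$ time. A profile truncated to its first $\Delta$ letters fits in one word. If $A[x+1]=A[x]+1$, then the left profile at $x+1$ arises from that at $x$ by deleting the first $+$, if any, and prepending a $-$. A step down is symmetric, and a level step changes nothing. Thus each truncated profile determines the next one. Using a lookup table for this update, we store the truncated profiles of every $f_k$ and $d_k$ at every position in $O(n)$ time.

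A second table gives the length of the spiral of $y$ and its first three terms, relative to $\theta(y)$. If the length is at most three, we apply the maps directly. Otherwise, if the first term is high, we apply its map and discard it. The remaining sequence, which we again call $\lambda_1,\lambda_2,\ldots$, satisfies the hypothesis of Lemma~\ref{lem:local}. We compute $x_1$ and $x_2$. Either the first statement of the lemma gives the answer, or $x_1<a\le x_2$.

In the latter case $a$ lies in a $\lambda_2$-run, so $\delta=\max\{0,d_i(a)-\lambda_1\}$ is less than $\Delta$. Let $\lambda_1\le l<h\le\lambda_2$. If $d_i(a)\le l$, then $\Lft(l,h)$ and $\Rgt(l,h)$ are both true. If $d_i(a)>h$, both are false. Otherwise, each says that the corresponding profile of $d_i$ at $a$ accumulates $d_i(a)-l$ minus signs before it accumulates $h+1-d_i(a)$ plus signs. This is settled by its first $h-l<\Delta$ letters.

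Therefore the answer is a function of three truncated profiles and the two integers $\theta(m(y))-\theta(y)$ and $\delta$. We read it from a third table. This table has $O(2^{3\Delta}\Delta^2)$ entries, and the proof of Lemma~\ref{lem:local} computes each in $\Delta^{O(1)}$ time. So all the tables are built in $n^{3/4}\log^{O(1)}n=O(n)$ time. Since $\Delta=\Theta(t+\log n)$, we have proved the following.

\begin{theorem}\label{thm:query}
Let $G$ be as in Theorem~\ref{thm:all}, and let $t\ge1$ be an integer. In $O(n+np/(t+\log n))$ time one can construct a data structure of size $O(n+np/(t(t+\log n)))$ that decides $v\to w$ in $O(t)$ time for any two nodes. If every chain has fewer than $t^2$ nodes, then the construction takes $O(n)$ time and space.
\end{theorem}

\section{Lower Bounds}\label{sec:lower}

We prove two theorems. The first is in the cell-probe model, where a query is charged only for the memory words that it reads, and may choose them adaptively.

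\begin{theorem}\label{thm:cell}
There is a constant $c$ such that the following holds for all sufficiently large $n$, all $2\le p\le n/4$, and all $t\ge1$. Suppose a deterministic data structure represents every $n$-node graph of $p$ chains that has a valid schedule by $S$ words of $O(\log n)$ bits. Suppose it decides $v\to w$, or decides whether $v$ and $w$ race, by reading at most $t$ words. Then $S\ge np^{1/t}/\log^c n$.
\end{theorem}

Theorems~\ref{thm:query} and~\ref{thm:cell} together give the following.

\begin{corollary}
For $2\le p\le n/4$, deterministic constant-time race queries in $n\log^{O(1)}n$ space are possible if and only if $p\le\log^{O(1)}n$.
\end{corollary}

The second theorem concerns the \emph{two-set problem}: given $G$ and two sets of nodes, decide whether some node of the first races with some node of the second. The \emph{Orthogonal Vectors hypothesis} states that for every $\eta>0$ there is a $c$ for which no $O(N^{2-\eta})$-time algorithm decides, given two families of $N$ subsets of $\{1,\ldots,\lceil c\log N\rceil\}$, whether a member of the first is disjoint from a member of the second. It follows from the Strong Exponential Time Hypothesis~\cite{Wil}, and was used for other notions of race in~\cite{KMP,MPV}.

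\begin{theorem}\label{thm:ov}
The two-set problem can be solved in $O(np)$ time. Under the Orthogonal Vectors hypothesis, for no constants $\alpha,\varepsilon\in(0,1)$ can it be solved in $O((np)^{1-\varepsilon})$ time on graphs that have $p=\lceil n^\alpha\rceil$ chains and a valid schedule.
\end{theorem}

\subsection{Encoding Sets by Chains}

Let $A_1,\ldots,A_N$ and $B_1,\ldots,B_q$ be subsets of $\{1,\ldots,D\}$, where each $B_i$ is nonempty. Put $H=2D+1$. We construct chains $C_0,C_1,\ldots,C_q$ by describing their functions $f_k$. A descent is a string of $P$'s, and a climb is a string of $V$'s.

For $i\ge1$, chain $C_i$ takes the elements $e\in B_i$ in increasing order. For each of them, it descends to $-(H-e+1)$ and then climbs to $-e$. Let $v_i$ be its last node.

Chain $C_0$ first climbs to $H$. It then has one block for each $A_k$, and it ends with $qD$ further $V$'s. The block for $A_k$ has four parts:
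\begin{enumerate}
\item some pairs $PV$, as padding;
\item for each $e\in A_k$ in increasing order, a descent to $e-1$ and a climb to $H-e$;
\item a descent to $D$, whose last node is called $w_k$;
\item a climb back to $H$.
\end{enumerate}
The padding is chosen so that the first two parts contain exactly $HD$ $V$'s. The length of the block and the index of $w_k$ then do not depend on the sets $A_1,\ldots,A_N$. The graph has at most $13D^2(N+q)$ nodes.

If $n\ge26D^2(N+q)$ and $q<p\le n/4$, we can extend the graph to exactly $p$ chains and $n$ nodes. To do so, we add chains that consist of a single $P$, and then append $V$'s to $C_0$. At least $p$ $V$'s are appended.

\begin{lemma}\label{lem:gadget}
The extended graph has a valid schedule in which every $w_k$ precedes every $v_i$. Moreover, $v_i\to w_k$ if and only if $A_k\cap B_i=\emptyset$.
\end{lemma}
\begin{proof}
Execute $C_0$ and then the other chains one after another. Each $C_i$ with $1\le i\le q$ needs at most $H$ units and consumes at most $D$, so this schedule is valid.

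Every chain $C_i$ other than $C_0$ has $f_i\le0$. Hence $g_i=0$ and $d_i=-f_i$, and consequently $\theta_0=f_0\ge0$. By Lemma~\ref{lem:translate}, $v_i\to w_k$ if and only if $X_{i0}(\pos(w_k))=n_i$. Since $d_i\le H$, we have $X_{i0}=n_i$ at the end of the padding of the block. By~\eqref{eq:jump}, $X_{i0}(\pos(w_k))$ is obtained from $n_i$ by applying $T_{H-e}T_{e-1}$ for each $e\in A_k$ in increasing order, and then $T_D$.

Suppose $e\notin B_i$. Let $s$ be the position at which the climb for the largest element of $B_i$ below $e$ ends, or $0$ if there is no such element. Then $d_i(s)\le e-1$, and $d_i\le H-e$ on $[s,n_i]$. Hence $T_{H-e}T_{e-1}(n_i)=n_i$. Also $T_D(n_i)=n_i$. So $v_i\to w_k$ if the two sets are disjoint.

Suppose instead that $e\in A_k\cap B_i$, and let $s$ be the position of $C_i$ at which the descent for $e$ ends. All positions from $s$ on have depth at least $e$, so $T_{e-1}$ returns a position before $s$. Every later map $T_\lambda$ in the sequence has $\lambda\le H-e<d_i(s)$. By (R3), the final position is before $s$, and so it is not $n_i$.
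\end{proof}

\subsection{Proof of Theorem~\ref{thm:cell}}

Let $L=\lceil\log_2n\rceil$ and $u=L^4$. Choose a prime $\pi\in[uL,2uL]$, and put
\[
 D=\pi^2,\qquad N=\lfloor n/(52D^2)\rfloor,\qquad q=\min\{p-1,N\}.
\]
Then $N\ge n/L^{O(1)}$ and $q\ge p/L^{O(1)}$. Identify $\{1,\ldots,D\}$ with $\mathbb F_\pi^2$. As in~\cite{KS}, fix $B_1,\ldots,B_q$ to be the graphs of distinct polynomials of degree less than $L$. Each has $\pi$ points, and any two share fewer than $L$. Therefore any $u$ of them cover at least $u\pi-\binom u2L\ge u\pi/2$ points.

The input is now the tuple $(A_1,\ldots,A_N)$. By Lemma~\ref{lem:gadget}, the query $(v_i,w_k)$, whose name does not depend on the input, tells whether $A_k\cap B_i=\emptyset$. Taking each $A_k$ to be either $\emptyset$ or $B_1$ shows that $S=\Omega(N/L)$. This proves the theorem if $t>L$, since then $p^{1/t}\le2$. So assume $t\le L$. We may also assume $S\le n^2$. Pad the memory to $S'=\max\{S,tN\}$ words. We claim that
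\begin{equation}\label{eq:claim}
 \Bigl(\frac{3S'}{tN}\Bigr)^t>\frac q{16u}.
\end{equation}
The claim implies $S'>tNq^{1/t}/(48u)$. If $S'=S$, this is the theorem. If $S'=tN$, it gives $p^{1/t}\le L^{O(1)}$, and the theorem follows from $S=\Omega(N/L)$.

Suppose that \eqref{eq:claim} fails. Choose a random input by putting each point in each $A_k$ independently with probability $1/\pi$. Then $A_k$ is disjoint from a given $B_i$ with probability $(1-1/\pi)^\pi\ge1/4$. Hence, with probability at least $1/8$, it is disjoint from at least $q/8$ of the $B_i$. Call the input \emph{rich} if this happens for every $k$. The input is rich with probability at least $8^{-N}$.

A \emph{fragment} is a set of $tN$ memory addresses together with contents for them. There are $2^{O(tNL)}=2^{O(NL^2)}$ fragments. A fragment determines, for each $k$, the set $Q_k$ of all $i$ such that the query $(v_i,w_k)$ reads only words of the fragment and answers yes. Call the fragment \emph{large} if $|Q_k|\ge u$ for at least $N/L$ values of $k$.

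We show that the memory of every rich input contains a large fragment. There are at least $(q/8)^N$ tuples $(i_1,\ldots,i_N)$ such that all the queries $(v_{i_k},w_k)$ answer yes. The $N$ queries of one tuple read at most $tN$ words. There are at most $(3S'/(tN))^{tN}$ sets of $tN$ addresses. So some fragment of this memory serves at least $(2u)^N$ tuples, by the failure of~\eqref{eq:claim}. If $N'$ of its sets $Q_k$ have size at least $u$, then
\[
 (2u)^N\le\prod_k|Q_k|\le q^{N'}u^{N-N'}\le2^{LN'}u^N.
\]
Thus $N'\ge N/L$, and the fragment is large.

Now fix any large fragment. If the memory of the random input contains it, then each $A_k$ avoids $\bigcup_{i\in Q_k}B_i$. When $|Q_k|\ge u$, this has probability at most $(1-1/\pi)^{u\pi/2}\le\exp(-u/2)$. These events are independent for different $k$. So the memory contains the fragment with probability at most $\exp(-uN/(2L))=\exp(-NL^3/2)$. Summing over all large fragments gives
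\[
 8^{-N}\le2^{O(NL^2)}\exp(-NL^3/2),
\]
which is false for large $n$. This proves~\eqref{eq:claim} and the theorem. \qed

\subsection{Proof of Theorem~\ref{thm:ov}}

Two nodes of the same chain never race. For each pair $i\ne j$, compute the prefix maxima of $\last_j(v)$ along $C_i$, counting only the nodes $v$ of the first set. The $b$-th node $w$ of $C_j$ races with such a node if and only if the maximum over the first $\last_i(w)$ nodes of $C_i$ is at least $b$. Together with Theorem~\ref{thm:all}, this solves the two-set problem in $O(np)$ time.

For the lower bound, take two families of $N$ subsets of $\{1,\ldots,D\}$, where $D=\lceil c\log N\rceil$. We may assume that no set is empty. Put $n=52D^2N$ and $p=\lceil n^\alpha\rceil$. For large $N$, we have $2\le p\le\min\{N,n/4\}$. Split the second family into $O(N/p)$ groups of at most $p-1$ sets. For each group, build the extended graph with the first family as the sets $A_k$ and the group as the sets $B_i$. By Lemma~\ref{lem:gadget}, some $v_i$ races with some $w_k$ in one of these graphs if and only if the families contain a disjoint pair. An $O((np)^{1-\varepsilon})$-time algorithm would decide this in time
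\[
 O\Bigl(\frac Np\bigl(n+(np)^{1-\varepsilon}\bigr)\Bigr)=O\bigl(Nn^{1-\min\{\alpha,\varepsilon\}}\bigr)=O(N^{2-\eta}),
\]
where $\eta=\frac12\min\{\alpha,\varepsilon\}$ does not depend on $c$. This contradicts the hypothesis. \qed

\end{document}
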